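# Lax Pair Construction and Classification of Multi-soliton Solutions of the Vector Nonlinear Schrödinger Equation in p+1 Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact bright and dark multi-solitons of the vector nonlinear Schrödinger (NLS) equation are constructed in any number $p$ of transverse dimensions, with no external potential. They consist of $p$ perpendicular families of planar solitons, each of arbitrary size. In the bright case $p\,2^{p-1}$ components suffice for any number of solitons. Conversely, the tau function of every regular solution of Hirota form factorizes over perpendicular directions. In the plane, the least number of components of a nonplanar solution of this kind is exactly two, for either sign of the nonlinearity.

PACS number(s): 42.65.Tg, 05.45.Yv, 02.30.Ik

## 1. Introduction

Mutually incoherent light beams in a Kerr medium are described by the Manakov system [1] and its $m$-component extension. With $p$ transverse coordinates, the equation is

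$$
iq_t+\Delta q+2\mu|q|^2q=0,\qquad q(x,t)\in\mathbb C^m,\quad x\in\mathbb R^p. \tag{1.1}
$$

Here $t$ is the propagation variable and $|q|^2=\sum_c|q_c|^2$ is the intensity. The medium is focusing for $\mu=1$ and defocusing for $\mu=-1$. Each component obeys a linear Schrödinger equation whose potential $2\mu|q|^2$ is created by all the components together.

Zen and Elim [2] treated $p=1$ by the Zakharov–Shabat (ZS) scheme [3]. They also asserted, without a construction, that multi-solitons should exist in $p+1$ dimensions. The case $p=1$ has since been developed in detail. General bright solitons and their collisions are treated in Refs. 4 and 5, and dark solitons in Refs. 6 and 7. Stationary states are classified in Ref. 8, and asymptotic stability is studied in Ref. 9.

For $p\ge2$ the equation is not integrable. The closest exact results known to us use an external potential, either an optical lattice [10] or a singular trap that lifts one-dimensional solutions [11].

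We prove the assertion of Ref. 2 in every dimension, for bright and for dark solitons. We then show that, under two explicit regularity conditions, Hirota's ansatz can produce only perpendicular families of planar solitons. Oblique crossings, Y-junctions and curved fronts are excluded within this class.

Section 2 derives a superposition formula from the Lax pair. Section 3 gives the multi-solitons and their collisions, and compares them with earlier work. Section 4 proves the classification, and Section 5 discusses its scope.

## 2. Lax Pair and Superposition of One-Dimensional Solutions

Let the row vector $u(x,t)\in\mathbb C^{m_1}$ be a smooth solution of eq. (1.1) with $p=1$ and $\mu=1$. We write its Lax pair as $\Psi_x=U\Psi$, $\Psi_t=W\Psi$, where

$$
U=\begin{pmatrix}i\lambda&u\\-u^\dagger&0\end{pmatrix},\qquad
W=\begin{pmatrix}i(|u|^2-\lambda^2)&iu_x-\lambda u\\ iu_x^\dagger+\lambda u^\dagger&-iu^\dagger u\end{pmatrix}. \tag{2.1}
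$$

The condition $U_t-W_x+[U,W]=0$ is the equation for $u$. For real $\lambda$ both matrices are anti-Hermitian, so there is a global unitary solution $\Psi$.

Let $\phi$ be the first row of $\Psi$, and let $X$ consist of the other rows. Eq. (2.1) gives

$$
\phi_{xx}=-(\lambda^2+|u|^2)\phi+(u_x+i\lambda u)X,\qquad
i\phi_t=(\lambda^2-|u|^2)\phi-(u_x+i\lambda u)X .
$$

Adding these equations, we find

$$
i\phi_t+\phi_{xx}+2\mu|u|^2\phi=0,\qquad |\phi|=1. \tag{2.2}
$$

For either sign of $\mu$, we call a vector function satisfying eq. (2.2) a *unit companion* of $u$.

Now take one-dimensional solutions $u_j(x_j,t)\in\mathbb C^{m_j}$, $j=1,\dots,p$, with unit companions $\phi_j(x_j,t)\in\mathbb C^{r_j}$. Put

$$
q=\bigoplus_{j=1}^p\ \phi_1\otimes\cdots\otimes\phi_{j-1}\otimes u_j\otimes\phi_{j+1}\otimes\cdots\otimes\phi_p . \tag{2.3}
$$

In each block, the $i$th factor solves the linear equation in $x_i$ with potential $2\mu|u_i|^2$. Hence every block solves the $p$-dimensional linear equation with potential $2\mu\sum_i|u_i|^2$. The $j$th block has intensity $|u_j|^2$, so this potential equals $2\mu|q|^2$. We have proved the following.

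**Theorem 1.** *Eq. (2.3) solves eq. (1.1), with*

$$
|q|^2=\sum_{j=1}^p|u_j(x_j,t)|^2,\qquad m=\sum_{j=1}^p m_j\prod_{i\ne j}r_i . \tag{2.4}
$$

*For $\mu=1$ the $u_j$ may be arbitrary smooth solutions, and one may take $r_j=m_j+1$.*

For $\mu=1$ this family has a Lax representation with $p$ spectral parameters:

$$
\partial_j\Psi=U_j\Psi,\qquad \partial_t\Psi=\sum_jW_j\Psi,\qquad \Psi=\Psi_1\otimes\cdots\otimes\Psi_p .
$$

Here $U_j$ and $W_j$ act on the $j$th factor. This representation applies to the family (2.3), not to the general solution of eq. (1.1).

## 3. The Bright and Dark Multi-soliton Solutions

For $\mu=-1$ the matrix $\Psi$ is only pseudo-unitary, so its first row is not a unit companion. We therefore construct companions for both signs from the ZS dressing of the linear Schrödinger operator.

Choose distinct numbers $\kappa_1,\dots,\kappa_N$ with $\operatorname{Re}\kappa_a>0$. Choose a Hermitian $N\times N$ matrix $Q\ge0$ with positive diagonal entries. Put $K=\operatorname{diag}(\kappa_a)$ and

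$$
E_a=e^{\kappa_ax+i\kappa_a^2t},\qquad
G_{ab}=\frac{E_a\bar E_b+Q_{ab}}{\kappa_a+\bar\kappa_b},\qquad
\tau=\det G,\qquad f=(\log\tau)_{xx}. \tag{3.1}
$$

We have $G=\int_{-\infty}^xEE^\dagger\,dx+B$, where $B=\int_0^\infty e^{-Ks}Qe^{-K^\dagger s}ds$. Both terms are positive definite because the $\kappa_a$ are distinct. Thus $\tau>0$. For real $\lambda$ define

$$
\psi=G^{-1}E,\qquad R=(K^\dagger+i\lambda)^{-1},\qquad
\chi=\chi_0\,(1-E^\dagger R\psi),\qquad \chi_0=e^{i\lambda x-i\lambda^2t}. \tag{3.2}
$$

Write $L=i\partial_t+\partial_x^2$. We have

$$
G_x=EE^\dagger,\qquad LG=2EE_x^\dagger,\qquad f=(E^\dagger\psi)_x .
$$

Applying $L$ to $G\psi=E$ gives $G\,L\psi+2fE=0$. Similarly, the row $\Omega=\chi_0E^\dagger R$ satisfies $\Omega_x=\chi_0E^\dagger$ and $L\Omega=2\chi_0E_x^\dagger$. Hence $L(\Omega\psi)=\Omega L\psi+2f\chi_0$. Together these give

$$
(L+2f)\psi=0,\qquad (L+2f)\chi=0. \tag{3.3}
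$$

Next we use the identity $KG+GK^\dagger=EE^\dagger+Q$. It gives

$$
f=\psi^\dagger(GK^\dagger+KG-EE^\dagger)\psi=\psi^\dagger Q\psi. \tag{3.4}
$$

It also gives $R^\dagger EE^\dagger R=GR+R^\dagger G-R^\dagger QR$. Expanding $|\chi|^2$ with $E=G\psi$, we obtain

$$
|\chi|^2+\psi^\dagger R^\dagger QR\psi=1. \tag{3.5}
$$

Factor $Q=SS^\dagger$, where $S$ has $\operatorname{rank}Q$ columns.

**Bright solitons** ($\mu=1$). Eqs. (3.3)–(3.5) give a solution and a unit companion:

$$
u=S^\dagger\psi,\qquad \phi=(\chi,\ S^\dagger R\psi),\qquad |u|^2=f. \tag{3.6}
$$

**Dark solitons** ($\mu=-1$). Suppose that $\rho R^\dagger QR-Q=AA^\dagger$ for some $\rho>0$ and some matrix $A$. The same equations give

$$
u=e^{-2i\rho t}(\sqrt\rho\,\chi,\ A^\dagger\psi),\qquad
\phi=e^{-2i\rho t}(\chi,\ S^\dagger R\psi),\qquad |u|^2=\rho-f. \tag{3.7}
$$

There are two natural ways to meet the condition on $Q$.

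- If $Q$ is diagonal and $|\kappa_a-i\lambda|^2=\rho$ for all $a$, then $A=0$. This is the scalar dark $N$-soliton.
- If $|\kappa_a-i\lambda|^2<\rho$ for all $a$, take any $A$ with nonzero rows and put $Q=\sum_{n\ge1}Z^nAA^\dagger(Z^\dagger)^n$, where $Z=(K-i\lambda)/\sqrt\rho$. This gives dark–bright $N$-solitons.

We choose such data independently for each coordinate and apply Theorem 1.

**Theorem 2.** *Let $p\ge1$ and $N_1,\dots,N_p\ge1$ be arbitrary. Eq. (2.3), with factors (3.6) or (3.7), is a smooth solution of eq. (1.1) with $N_j$ planar solitons normal to the $j$th axis. With $\tau=\prod_j\tau_j(x_j,t)$, its intensity is*

$$
|q|^2=\Delta\log\tau\quad(\mu=1),\qquad |q|^2=\sum_j\rho_j-\Delta\log\tau\quad(\mu=-1). \tag{3.8}
$$

*Taking every $Q_j$ of rank one gives bright solutions with $m=p\,2^{p-1}$. Scalar dark factors give $m=\sum_j\prod_{i\ne j}(N_i+1)$.*

To describe the collisions we need the limits of the companions. As $x\to-\infty$ we have $G\to B$, so $\psi\to0$ and $\chi/\chi_0\to1$.

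As $x\to+\infty$, again $\psi\to0$. Let $H$ be the Cauchy matrix $H_{ab}=(\kappa_a+\bar\kappa_b)^{-1}$ and $\mathbf 1=(1,\dots,1)^T$. Then $\chi/\chi_0\to r(i\lambda)$, where

$$
r(z)=1-\sum_b\frac{(H^{-1}\mathbf 1)_b}{z+\bar\kappa_b}=\prod_a\frac{z-\kappa_a}{z+\bar\kappa_a}. \tag{3.9}
$$

The second equality holds because the middle expression vanishes at every $\kappa_a$ and tends to 1 at infinity.

In particular, each $f_j$ is nonzero and decays at both ends. The intensity (3.8) is therefore not invariant under translation in any direction, and the solution is not a reduction to a lower dimension.

Two kinds of interaction occur.

- *Perpendicular crossings are elastic.* Passing through the $i$th family multiplies the amplitude of each block $j\ne i$ by the constant phase $r_i(i\lambda_i)$. The solitons of the $j$th family are not displaced.
- *Parallel collisions are those of the one-dimensional equation,* since the $j$th block is $u_j$ tensored with a unit vector. They include the inelastic exchange of intensity between components [1, 4, 5].

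In the plane, single solitons can cross with only two components. Write the coordinates as $(x,y)$. For $\mu=1$,

$$
\begin{aligned}
q_1&=e^{it}\,(\operatorname{sech}x\tanh y+i\tanh x\operatorname{sech}y),\\
q_2&=\sqrt2\,e^{2it}\operatorname{sech}x\operatorname{sech}y .
\end{aligned} \tag{3.10}
$$

For $\mu=-1$ and any $a,b>0$,

$$
\begin{aligned}
q_1&=e^{-2i(a^2+b^2)t}\,e^{ibx-ib^2t}\,(a\tanh ax-ib)\tanh by,\\
q_2&=e^{-2i(a^2+b^2)t}\,e^{ib^2t}\,a\tanh ax\operatorname{sech}by .
\end{aligned} \tag{3.11}
$$

Their intensities are $\operatorname{sech}^2x+\operatorname{sech}^2y$ and $a^2\tanh^2ax+b^2\tanh^2by$, respectively. To verify both solutions, separate variables. The operator $\partial_x^2+2a^2\operatorname{sech}^2ax$ has eigenfunctions $\operatorname{sech}ax$ and $(a\tanh ax-i\lambda)e^{i\lambda x}$, with eigenvalues $a^2$ and $-\lambda^2$.

We now compare with earlier work. For $p=N=1$, eq. (3.6) is the sech-shaped soliton of Ref. 2. For $N\ge2$ the formula of Ref. 2 is a sum of one-soliton terms, without the interaction terms contained in $G^{-1}$, and we have not used it.

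The one-dimensional formulas (3.1)–(3.7) are known in substance. They belong to the method of self-consistent potentials of Dubrovin, Malanyuk, Krichever and Makhankov [12]. Miller and Akhmediev [13] computed the linear modes of bright multi-soliton waveguides, and Sheppard and Kivshar [14] obtained dark–bright multi-solitons. The unitary frame in Section 2 is familiar from the gauge equivalence with the Heisenberg magnet [15]. Here these objects are used to close the nonlinear equation in $p$ dimensions. By contrast, the lifted solutions of Ref. 11 have an intensity that depends on only one space coordinate.

## 4. Classification of the Multi-soliton Solutions of Hirota Form

An *exponential sum* is a finite sum of terms $c\,e^{k\cdot x+\omega t}$ with complex $c,k,\omega$. The dot product is bilinear throughout. We call $q=g/\tau$ a *Hirota solution* of eq. (1.1) if $\tau>0$ and the components of $g$ are exponential sums, $q(\cdot,t)$ is bounded for every $t$, and

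$$
\mu|q|^2=C+\Delta\log\tau \tag{4.1}
$$

for a real constant $C$. All the solutions of Section 3 have this form.

Let $\Lambda\subset\mathbb C^p$ be the group generated by the differences of the exponents $k$ of $\tau$. We call the solution *regular* if two conditions hold.

**(a)** For almost every $t$, the zeros of $\tau(\cdot,t)$ in $\mathbb C^p$ are simple. That is, $\nabla\tau$ does not vanish identically on any component of the zero set.

**(b)** $(k\cdot k)(l\cdot l)\ne(k\cdot l)^2$ whenever $k,l\in\Lambda$ are linearly independent over $\mathbb C$.

Condition (b) is automatic for $p=2$, since the difference of the two sides is $(k_1l_2-k_2l_1)^2$. It is also automatic in every dimension when the exponents are real. The solutions (3.10) and (3.11) are regular.

Let $h$ be the row of exponential sums that equals $g^\dagger$ at real points. Eqs. (1.1) and (4.1) become the bilinear equations

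$$
i(\tau\,\partial_tg-g\,\partial_t\tau)+\tau\Delta g-2\nabla\tau\cdot\nabla g+(\Delta\tau+2C\tau)g=0, \tag{4.2a}
$$

$$
\mu\,hg=\tau\Delta\tau-\nabla\tau\cdot\nabla\tau+C\tau^2. \tag{4.2b}
$$

The row $h$ satisfies eq. (4.2a) with $i$ replaced by $-i$. These identities also hold for complex $x$, and we study them at the zeros of $\tau$, as in Painlevé analysis [16]. From now on $q$ is regular. A time at which the zeros are simple is called *good*.

### A. The zero set is a minimal hypersurface

Fix $t$ and calculate modulo $\tau$ in the ring of exponential sums in $x$. Eq. (4.2a) and its conjugate give

$$
2\nabla\tau\cdot\nabla g\equiv(\Delta\tau-i\partial_t\tau)g,\qquad
2\nabla\tau\cdot\nabla h\equiv(\Delta\tau+i\partial_t\tau)h .
$$

Hence $\nabla\tau\cdot\nabla(hg)\equiv(\Delta\tau)\,hg$. Substituting eq. (4.2b), we find that $\tau$ divides $\mathcal M(\tau)$, where

$$
\mathcal M(F)=(\nabla F\cdot\nabla F)\,\Delta F-\sum_{i,j}\partial_iF\,\partial_jF\,\partial_i\partial_jF. \tag{4.3}
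$$

This says that the zero set has vanishing mean curvature. The product rule also gives

$$
\mathcal M(FP)\equiv P^3\mathcal M(F)\pmod F. \tag{4.4}
$$

After multiplication by an exponential, $\tau(\cdot,t)$ belongs to the ring $\mathbb C[\Lambda]$ of sums with exponents in $\Lambda$. Divisibility holds in this ring as well, because terms of the quotient with exponents outside $\Lambda$ can be discarded. The ring $\mathbb C[\Lambda]$ is a Laurent polynomial ring, so it has unique factorization.

An exponential sum with at least two terms has complex zeros, by Hadamard's factorization theorem. At a good time, $\tau$ therefore has no repeated factor. By eq. (4.4), every irreducible factor $F$ of $\tau$ divides $\mathcal M(F)$.

### B. Every irreducible factor is planar

Choose a splitting $\Lambda=\mathbb Zl\oplus\Lambda'$ such that $F$ contains at least two powers of $w=e^{l\cdot x}$. Give the rational span $\mathbb Q\Lambda'$ a total group order. The formal series $\sum c_\gamma e^{\gamma\cdot x}$ with well-ordered support in $\mathbb Q\Lambda'$ form an algebraically closed field [17]. The derivatives $\partial_i$ act on it term by term.

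As an irreducible polynomial in $w$, $F$ has a simple nonzero root in this field. We write it as

$$
Y=c\,e^{\gamma_0\cdot x}e^{\theta},
$$

where all exponents of the series $\theta$ are positive in the chosen order. By eq. (4.4), $\mathcal M(w-Y)$ vanishes at $w=Y$. Put $l'=l-\gamma_0$, which is nonzero, and $\nu=l'-\nabla\theta$. The vanishing condition reads

$$
(\nu\cdot\nu)\,\Delta\theta-\sum_{i,j}\nu_i\nu_j\,\partial_i\partial_j\theta=0. \tag{4.5}
$$

Split $\theta=\theta_\parallel+\theta_\perp$, where $\theta_\parallel$ collects the terms with exponents in $\mathbb Cl'$. The series $\theta_\parallel$ satisfies eq. (4.5) identically.

Suppose that $\theta_\perp\neq0$, and let $c_\gamma e^{\gamma\cdot x}$ be its lowest term. Every nonlinear term of eq. (4.5) containing $\theta_\perp$ has order higher than $\gamma$. The lowest term of eq. (4.5) is thus

$$
c_\gamma\big[(l'\cdot l')(\gamma\cdot\gamma)-(l'\cdot\gamma)^2\big]e^{\gamma\cdot x}.
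$$

It is nonzero by condition (b), which extends to $\mathbb Q\Lambda$ by homogeneity. This contradiction shows that $\theta_\perp=0$.

For every $v$ with $v\cdot l'=0$ we now have $\partial_v(w-Y)=(v\cdot l)(w-Y)$. Hence $\partial_vF$ vanishes at $w=Y$, and the irreducible polynomial $F$ divides $\partial_vF$. All exponents of $\partial_vF$ occur in $F$, so the quotient is constant. Therefore $F$ is an exponential times a function of $l'\cdot x$.

The vector $l'$ must be a complex multiple of a real vector. Otherwise $x\mapsto l'\cdot x$ would map $\mathbb R^p$ onto $\mathbb C$, and $\tau$ would have a real zero.

Collecting parallel factors, we obtain at each good time

$$
\tau(x,t)=e^{k_0\cdot x}\prod_{j=1}^JF_j(n_j\cdot x). \tag{4.6}
$$

The $n_j$ are pairwise nonparallel real unit vectors, taken from a countable set determined by $\Lambda$. The zero set $Z_j\subset\mathbb C$ of $F_j$ is nonempty and consists of simple zeros. It is symmetric under conjugation because $\tau$ is real.

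### C. The planes are perpendicular

We first show that

$$
d_j=\inf_{\zeta\in Z_j}|\operatorname{Im}\zeta|>0. \tag{4.7}
$$

Otherwise $\tau(\cdot,t)$ has zeros $x^{(n)}+iy^{(n)}$ with $y^{(n)}\to0$. Divide $\tau(x+x^{(n)},t)$ by the largest modulus of its coefficients. A subsequence converges locally uniformly on $\mathbb C^p$ to a nonzero exponential sum that vanishes at the origin.

On $\mathbb R^p$ the logarithms of these functions have uniformly bounded Laplacians, by eq. (4.1). They are locally uniformly bounded above and have a finite limit at some point. Harnack's inequality bounds them below at the origin, which is a contradiction. This proves eq. (4.7).

Now fix a good time $t_0$ and a zero $\xi_0\in Z_1$. Near a generic point of the plane $n_1\cdot x=\xi_0$, the zero set of $\tau$ is an analytic graph $n_1\cdot x=\xi(y,t)$, where $y$ denotes the perpendicular coordinates. For almost every $t$ this graph is affine, with slope in a countable set. By analyticity the slope is constant, and it is zero at $t_0$. Thus $\xi=\xi(t)$.

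With $z=n_1\cdot x-\xi(t)$, expand

$$
2\mu|q|^2=-\frac2{z^2}+V_0+V_1z+\cdots,\qquad q=\frac{a_{-1}}z+a_0+a_1z+\cdots .
$$

Here $a_{-1}\ne0$ by eq. (4.2b). Put $D=i\partial_t+\Delta_y+V_0$. The orders $z^{-2}$, $z^{-1}$ and $z^0$ of eq. (1.1) give

$$
2a_0=i\dot\xi\,a_{-1},\qquad 2a_1=Da_{-1},\qquad Da_0-i\dot\xi\,a_1+V_1a_{-1}=0 .
$$

Eliminating $a_0$ and $a_1$ yields $V_1=\ddot\xi/2$, which is independent of $y$. This is a locus condition of the type studied in Refs. 18 and 19. With $c_j=n_1\cdot n_j$, it says that

$$
\sum_{j\ge2}c_j\,(\log F_j)'''(n_j\cdot x)\quad\text{is constant on the plane } n_1\cdot x=\xi_0. \tag{4.8}
$$

Suppose that the $n_j$ are not all perpendicular. Among the directions having a nonperpendicular partner, choose one with the least $d_j$ and label it 1. Since $|c_j|<1$ for $j\ge2$, eq. (4.7) allows us to choose $\xi_0\in Z_1$ such that

$$
d=\operatorname{Im}\xi_0>0,\qquad |c_j|\,d<d_j\quad\text{for all } j\ge2. \tag{4.9}
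$$

Take a real vector $v\perp n_1$ with $s_j=n_j\cdot v\ne0$ for all $j\ge2$. Changing the signs of the $n_j$, we may assume that $s_j>0$. Restrict eq. (4.8) to the complex line $x=\xi_0n_1+sv$. If $c_j\neq0$, the $j$th term has triple poles at

$$
s=(\zeta-c_j\xi_0)/s_j,\qquad \zeta\in Z_j,
$$

with coefficient $2c_j/s_j^3$.

Let $P_+$ and $P_-$ be the sets of poles coming from $c_j>0$ and $c_j<0$, respectively. At least one is nonempty. All the poles must cancel, so $P_+=P_-$.

By eq. (4.9), $\operatorname{Im}s$ has the same sign as $\operatorname{Im}\zeta$. The upper and lower parts of $P_\pm$ therefore lie at distances

$$
\min_{\pm c_j>0}\frac{d_j-c_jd}{s_j}\qquad\text{and}\qquad\min_{\pm c_j>0}\frac{d_j+c_jd}{s_j}
$$

from the real axis. For $P_+$ the upper part is strictly closer, and for $P_-$ the lower part is strictly closer. Hence $P_+\ne P_-$, a contradiction.

The normals are therefore perpendicular at every good time. Only countably many sets of normals are possible, so one set occurs on a set of times of positive measure. Rotate it onto the coordinate axes. Then $\partial_i\partial_j\log\tau=0$ for $i\ne j$ at those times, and hence at all times by analyticity. We conclude that

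$$
\tau=\prod_{j=1}^p\tau_j(x_j,t),\qquad \mu|q|^2=C+\sum_{j=1}^pf_j(x_j,t),\qquad f_j=\partial_j^2\log\tau_j. \tag{4.10}
$$

### D. One component is not enough

Suppose that $m=1$ and that $f_1,f_2\not\equiv0$. Near a suitable good time, $\tau_1$ and $\tau_2$ have simple zeros $\xi_1(t)$ and $\xi_2(t)$. Put $z_j=x_j-\xi_j(t)$ and treat the other variables as parameters. Locally, $\tau=z_1z_2(c+\cdots)$ with $c\ne0$.

Let $g_*$ and $h_*$ be the lowest homogeneous parts of $g$ and $h$ in $(z_1,z_2)$. Eq. (4.2b) gives

$$
\mu h_*g_*=-c^2(z_1^2+z_2^2).
$$

One of $g_*,h_*$ is thus a nonzero linear form or a nonzero multiple of $z_1^2+z_2^2$. On the other hand, eq. (4.2a) and its conjugate require both to be annihilated by

$$
z_1z_2(\partial_1^2+\partial_2^2)-2z_2\partial_1-2z_1\partial_2 .
$$

This operator sends $\alpha z_1+\beta z_2$ to $-2(\alpha z_2+\beta z_1)$, and it sends $z_1^2+z_2^2$ to $-4z_1z_2$. Neither vanishes, so $m=1$ is impossible.

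### E. The bright factors are one-dimensional intensities

Finally, let $\mu=1$ and $C=0$, and suppose that each $f_j\to0$ as $x_j\to+\infty$. The terms of $\tau_j$ with the largest growth rate have the form $e^{\alpha_jx_j}T$, where $T$ is a real trigonometric polynomial in $x_j$. The decay of $f_j$ gives $TT''=(T')^2$, so $T$ is independent of $x_j$.

Let all coordinates of $x'=(x_2,\dots,x_p)$ tend to $+\infty$. Since $q$ is bounded, we have

$$
\tau=e^{\alpha\cdot x'}\big(c(t)\tau_1+o(1)\big),\qquad
g=e^{\alpha\cdot x'}\Big(\sum_\beta g_\beta(x_1,t)e^{i\beta\cdot x'}+o(1)\Big).
$$

Here $c(t)$ is analytic and not identically zero, and $\beta$ runs over a finite set of real vectors.

The leading terms satisfy eqs. (4.2) by themselves. Separate the Fourier modes in eq. (4.2a), and average eq. (4.2b) over $x'$. This shows that

$$
u_1=\big(e^{i|\beta|^2t}g_\beta/(c\tau_1)\big)_\beta
$$

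solves the one-dimensional equation, with $|u_1|^2=f_1$. Its singularities at zeros of $c(t)$ are removable because $f_1$ is locally bounded. The same argument applies to each coordinate.

Parts A–E prove the following result.

**Theorem 3.** *Let $q$ be a regular Hirota solution of eq. (1.1), for any $p$, any $m$ and either sign of $\mu$.*

1. *After a fixed rotation of $\mathbb R^p$, its tau function and intensity have the form (4.10).*
2. *If at least two of the $f_j$ are not identically zero, then $m\ge2$.*
3. *If $\mu=1$, $C=0$ and each $f_j\to0$ as $x_j\to+\infty$, then each $f_j$ is the intensity of a one-dimensional vector NLS solution. The intensity of $q$ is then one of those produced by Theorem 1.*

## 5. Discussions and Conclusions

The multidimensional multi-solitons anticipated in Ref. 2 exist in every dimension. Theorem 2 gives them in determinant form, with arbitrarily many bright or dark solitons in each direction. Perpendicular solitons cross elastically, while parallel solitons can exchange intensity between components.

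Theorem 3 shows that the perpendicular geometry is forced among regular Hirota solutions. In $2+1$ dimensions the only regularity assumption needed is that the zeros of $\tau$ be simple. Part 2 of the theorem and eqs. (3.10) and (3.11) determine the least number of components in the plane. The scalar equation has no regular Hirota solution with nonplanar intensity, whereas the two-component Manakov system has one for each sign.

Like single planar solitons, these solutions have infinite total power for $p\ge2$, and we make no claim about their stability. Theorem 3 does not cover persistent multiple zeros, complex exponents violating (b) when $p\ge3$, or solutions that are not of Hirota form. We have also not determined the least number of components needed for $p\ge3$ perpendicular families.
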